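\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}{Definition}[section]

\newcommand\cG{{\mathcal G}}
\newcommand\cD{{\mathcal D}}
\newcommand\bE{{\mathbb E}}
\newcommand\La{{\Lambda}}

\begin{document}

\title[Quasi-static limit by comparison]{The quasi-static limit of simple exclusion by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Masi and Olla proved that the symmetric simple exclusion process, driven by reservoirs whose densities vary more slowly than the system relaxes, is at each positive time in local equilibrium around the instantaneous linear profile. We give a short, self-contained proof of this theorem. It consists in applying the maximum principle for a finite system of linear differential equations to two explicit functions, and it involves no random walks, couplings or stationary measures. It yields an error of order $N^{-1}+N^{-\alpha}$, uniform up to the boundary, and it also covers piecewise continuous reservoir densities.
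\end{abstract}

\keywords{Quasi-static limit, simple exclusion, local equilibrium, maximum principle}
\maketitle

\section{Introduction}

A thermodynamic transformation is quasi-static when the system has time to adjust to each change in its environment. De Masi and Olla \cite{DO} derived such transformations from microscopic dynamics. A diffusive system of size $N$ relaxes in a time of order $N^2$, and they let its boundary conditions vary on the longer scale $N^{2+\alpha}$, $\alpha>0$. Their main theorem, \cite[Theorem 2.1]{DO}, concerns the symmetric simple exclusion process between two reservoirs. It says that at any positive time, near any macroscopic point and for any initial configuration, the law of the process converges to a Bernoulli measure, whose density interpolates linearly between the current densities of the reservoirs.

The proof in \cite{DO} follows the approach of \cite{GKMP}. It first establishes a duality with absorbed stirring particles for time-dependent reservoirs, and then estimates the absorption times. The hardest step is to show that different particles choose their exit sides almost independently. This rests on a coupling with independent walks, whose construction and error estimate are imported from \cite[Section 6.6]{DP}.

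In Section \ref{sec:ssep} we prove the same theorem without these steps. The correlation functions $\bE[\eta_t(x_1)\cdots\eta_t(x_n)]$, $x_1<\dots<x_n$, solve a linear system that preserves positivity. If $h$ is the linear profile, the natural guess $\prod_i h(x_i)$ fails to solve the stationary equations wherever two of the points are adjacent. We use instead
\[
 h(x_1)\,h(x_2-1)\cdots h(x_n-n+1).
\]
This product differs from the natural guess by $O(1/N)$, and it solves the stationary equations exactly, except at the two boundary sites. A single parabolic barrier then absorbs the boundary error, the motion of the reservoirs and the initial condition.

In Section \ref{sec:cons} we deduce the averaged form of local equilibrium, which is proved in \cite{DO} by the entropy method. We also treat piecewise continuous reservoir densities, an extension suggested there. The limiting covariance and the other models of \cite{DO} are not discussed.

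The ingredients have antecedents. That the equations for the correlations close is the infinitesimal form of the classical self-duality \cite[Chapter VIII]{Lig}. Discrete equations for two-point functions are analysed directly in \cite{Spohn,LMO}, and N\'andori \cite{Nan} uses sub- and supermartingales for two dual walkers in a related model of heat transport. The shift $x_i-i+1$ is borrowed from the exact solution for constant reservoirs, first obtained by the matrix method \cite{DEHP,DLS}. The closest work is that of Astoquillca, Floreani and Gonz\'alez-Casanova \cite{AFG}. They show that on $\{1,\dots,L-1\}$, with unit rates, all the dual particles exit on the right with probability $\prod_i(x_i-i+1)/(L-i+1)$; the bulk cancellation that we use is implicit in this formula. The formula could replace the coupling in \cite{DO}, but one would still need the time-dependent duality, the estimate on the absorption times, and an inclusion--exclusion over the exit sides. The observation made here is that one shifted product is already a good enough approximate solution of the time-dependent equations, so that neither the dual process nor the exact solution is needed.

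\section{Simple exclusion with slowly varying reservoirs}
\label{sec:ssep}

Let $\La_N=\{-N,\dots,N\}$ with $N\ge3$, and let the reservoir densities $\rho_\pm:[0,\infty)\to[0,1]$ be Lipschitz with constant $K$. As in \cite{DO}, the process $\eta_t\in\{0,1\}^{\La_N}$ has generator $N^{2+\alpha}(L_{\rm exc}+L_{b,t})$, where
\begin{align*}
 L_{\rm exc}f(\eta)&=\frac12\sum_{x=-N}^{N-1}\big[f(\eta^{x,x+1})-f(\eta)\big],\\
 L_{b,t}f(\eta)&=\sum_{\sigma=\pm}\rho_\sigma(t)^{1-\eta(\sigma N)}\big(1-\rho_\sigma(t)\big)^{\eta(\sigma N)}\big[f(\eta^{\sigma N})-f(\eta)\big].
\end{align*}
Here $\eta^{x,x+1}$ is $\eta$ with the values at $x$ and $x+1$ exchanged, and $\eta^x$ is $\eta$ with the value at $x$ flipped. The quasi-static profile is
\[
 \bar\rho(r,t)=\frac{1-r}2\,\rho_-(t)+\frac{1+r}2\,\rho_+(t),\qquad r\in[-1,1].
\]
We write $\theta_x$ for the shift by $x$, and $\hat\varphi(\rho)$ for the mean of a local function $\varphi$ under the product Bernoulli measure of density $\rho$.

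\begin{thm}[De Masi--Olla]\label{thm:main}
Let $\alpha>0$, $t>0$, $r\in[-1,1]$, and let $\varphi$ be a local function. Then, uniformly in the initial configuration $\eta_0$,
\[
 \lim_{N\to\infty}\bE_{\eta_0}\big[\theta_{[Nr]}\varphi(\eta_t)\big]=\hat\varphi\big(\bar\rho(r,t)\big).
\]
\end{thm}

For $r=\pm1$ it is understood that the shifted support of $\varphi$ lies in $\La_N$, so that the left-hand side is defined. For $A\subset\La_N$ set
\[
 \chi_A(\eta)=\prod_{x\in A}\eta(x),\qquad m_t(A)=\bE_{\eta_0}[\chi_A(\eta_t)],\qquad h_t(x)=\bar\rho(x/N,t).
\]
Theorem \ref{thm:main} will follow from a quantitative statement.

\begin{thm}\label{thm:rate}
For all $\eta_0$, all $t\ge0$ and all $A\subset\La_N$ with at most $n$ points,
\[
 \Big|m_t(A)-\prod_{x\in A}h_t(x)\Big|\le 2n\,e^{-tN^\alpha/2}+\frac{2nK}{N^\alpha}+\frac{3n^2}{N}.
\]
\end{thm}

We fix $n\ge1$ and work with functions of the sets $A\subset\La_N$ with $|A|\le n$, the empty set included. Let $A^{x,x+1}$ be the image of $A$ under the transposition of $x$ and $x+1$. We have $\chi_A(\eta^{x,x+1})=\chi_{A^{x,x+1}}(\eta)$ and $L_{b,t}\,\eta(\pm N)=\rho_\pm(t)-\eta(\pm N)$. Kolmogorov's equation therefore reads
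\begin{equation}\label{eq:closed}
 \cD m=0,\qquad \cD:=\partial_t-N^{2+\alpha}\cG_t,
\end{equation}
where
\begin{equation}\label{eq:G}
\begin{split}
 \cG_tf(A)={}&\frac12\sum_{x=-N}^{N-1}\big[f(A^{x,x+1})-f(A)\big]\\
 &+\sum_{\sigma=\pm:\ \sigma N\in A}\big[\rho_\sigma(t)f(A\setminus\{\sigma N\})-f(A)\big].
\end{split}
\end{equation}
We call the two sums the bulk term and the reservoir term. This system obeys the usual maximum principle.

\begin{prop}\label{prop:max}
Let $g_t(A)$ be Lipschitz in $t\in[a,T]$. If $g_a\ge0$ and $\cD g\ge0$ for almost every $t$, then $g\ge0$.
\end{prop}

\begin{proof}
The matrix $\cG_t$ is bounded and nonnegative off the diagonal, so $B_t=N^{2+\alpha}\cG_t+\lambda I$ has nonnegative entries for a large constant $\lambda$. The function $f_t=e^{\lambda t}g_t$ satisfies $f_t\ge\int_a^tB_sf_s\,ds$. Hence $u(t)=\max_A\max\{-f_t(A),0\}$ satisfies $u(t)\le C\int_a^tu(s)\,ds$, and $u=0$ by Gronwall's lemma.
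\end{proof}

\begin{defin}[The shifted product and the barrier]
For $A=\{x_1<\dots<x_k\}$ let $y_i=x_i-i+1$, which belongs to $\La_N$, and put
\[
 F_t(A)=\prod_{i=1}^kh_t(y_i),\qquad W(A)=\sum_{x\in A}w(x),\qquad w(x)=2-\frac{x^2}{N^2}.
\]
We also write $b(A)=|A\cap\{-N,N\}|$.
\end{defin}

Note that $|A|\le W(A)\le2|A|$. The function $h_t$ is affine, maps $\La_N$ into $[0,1]$, and has slope $d$ with $|d|\le1/(2N)$. Consequently
\begin{equation}\label{eq:lip}
 \Big|\prod_ih_t(z_i)-\prod_ih_t(z_i')\Big|\le\frac1{2N}\sum_i|z_i-z_i'|\qquad\text{for } z_i,z_i'\in\La_N.
\end{equation}

\begin{prop}\label{prop:F}
We have $\displaystyle|\cG_tF_t(A)|\le\frac n{2N}\,b(A)$.
\end{prop}

\begin{proof}
Split $A$ into maximal runs of consecutive sites. A transposition that changes $A$ moves either the left end of a run one step to the left, or the right end of a run one step to the right. It preserves the order of the points, so it changes a single $y_i$. Within a run all the $y_i$ have the same value $y$. Thus the two moves of that run replace one factor $h_t(y)$ of $F_t(A)$ by $h_t(y)-d$ and by $h_t(y)+d$ respectively, and their contributions to the bulk term cancel. A move is missing only when the end in question is $-N$ or $N$. So the bulk term is at most $b(A)|d|/2\le b(A)/(4N)$ in absolute value.

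Suppose now that $\sigma N\in A$, and let $k=|A|$. Since $\rho_\sigma(t)=h_t(\sigma N)$, the quantity $\rho_\sigma(t)F_t(A\setminus\{\sigma N\})$ is also a product of $k$ values of $h_t$. Its arguments are
\[
 y_1,\dots,y_{k-1},\,y_k+k-1\quad\text{if }\sigma=+,\qquad\quad y_1,\,y_2+1,\dots,y_k+1\quad\text{if }\sigma=-.
\]
By \eqref{eq:lip} it differs from $F_t(A)$ by at most $(k-1)/(2N)$. Adding the two estimates proves the claim.
\end{proof}

\begin{prop}\label{prop:W}
We have $\displaystyle\cG_tW(A)\le-\frac{|A|}{N^2}-\frac{b(A)}2$.
\end{prop}

\begin{proof}
The bulk term equals
\[
 \frac12\sum_{x\in A}\ \sum_{z\in\La_N,\,|z-x|=1}\big[w(z)-w(x)\big]=-\frac{|A|}{N^2}+\frac{2N+1}{2N^2}\,b(A),
\]
because the terms with $z\in A$ cancel in pairs. Since $\rho_\sigma\le1$ and $W\ge0$, each summand of the reservoir term is at most $-w(\sigma N)=-1$. Finally, $(2N+1)/(2N^2)\le1/2$ for $N\ge3$.
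\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Each factor of $F_t(A)$ is $K$-Lipschitz in $t$. Together with Proposition \ref{prop:F}, this gives, for almost every $t$,
\[
 |\cD F(A)|\le K|A|+\frac n2N^{1+\alpha}\,b(A).
\]
Let
\[
 c(t)=e^{-tN^\alpha/2}+\frac K{N^\alpha}+\frac nN .
\]
Then $c'<0$, $\ 2c'+N^\alpha c\ge K$ and $c\ge n/N$. By Proposition \ref{prop:W} and the bound $W(A)\le2|A|$,
\[
 \cD(cW)(A)\ge(2c'+N^\alpha c)\,|A|+\frac c2N^{2+\alpha}\,b(A)\ge|\cD F(A)|.
\]
In view of \eqref{eq:closed}, both functions $g=cW\pm(m-F)$ satisfy $\cD g\ge0$. They are nonnegative at $t=0$: they vanish at $A=\emptyset$, and otherwise $|m_0(A)-F_0(A)|\le1\le c(0)W(A)$. Proposition \ref{prop:max} now gives
\[
 |m_t(A)-F_t(A)|\le c(t)W(A)\le2n\,c(t).
\]
It remains to note that $|F_t(A)-\prod_{x\in A}h_t(x)|\le n^2/(4N)$, by \eqref{eq:lip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
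By linearity we may take $\varphi=\chi_B$ with $B\subset\mathbb Z$ finite. Then $\theta_{[Nr]}\varphi=\chi_{B+[Nr]}$ and $\hat\varphi(\rho)=\rho^{|B|}$. Apply Theorem \ref{thm:rate} to $A=B+[Nr]$, and use that $h_t(x+[Nr])\to\bar\rho(r,t)$ for each $x\in B$.
\end{proof}

The form of the factor $N^\alpha$ played no role, and any sequence tending to infinity can replace it. We also mention that the dual walks in \cite{DO} leave $\La_N$ at rate $1/2$, which corresponds to $\frac12L_{b,t}$ in place of $L_{b,t}$. With that normalization and $N\ge5$, the proofs of Propositions \ref{prop:F} and \ref{prop:W} give the same bounds with $b(A)/2$ in place of $b(A)$, and both theorems hold unchanged.

\section{Simple exclusion: some consequences}
\label{sec:cons}

Since Theorem \ref{thm:rate} applies to points at arbitrary distances, it contains the averaged local equilibrium of \cite[Theorem 3.1]{DO}.

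\begin{cor}
Let $G$ be continuous on $[-1,1]$, let $\varphi$ be local, and let $t>0$. Then
\[
 \lim_{N\to\infty}\bE_{\eta_0}\int_0^t\Big|\frac1N\sum_xG\Big(\frac xN\Big)\theta_x\varphi(\eta_s)-\int_{-1}^1G(r)\,\hat\varphi(\bar\rho(r,s))\,dr\Big|\,ds=0,
\]
where the sum is over the $x\in\La_N$ for which $\theta_x\varphi$ is defined.
\end{cor}

\begin{proof}
Take $\varphi=\chi_B$, fix $s>0$, and call $X_N$ the normalized sum. By Theorem \ref{thm:rate}, $m_s(B+x)=h_s(x)^{|B|}+o(1)$ uniformly in $x$, so $\bE_{\eta_0}X_N$ converges to the integral over $r$. If $B+x$ and $B+x'$ are disjoint, the same theorem applied to their union shows that the covariance of $\chi_{B+x}(\eta_s)$ and $\chi_{B+x'}(\eta_s)$ is $o(1)$, uniformly in $x$ and $x'$. There are only $O(N)$ other pairs, so the variance of $X_N$ tends to $0$. Bounded convergence in $s$ concludes the proof.
\end{proof}

The regularity of the reservoirs matters only for the rate of convergence.

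\begin{prop}
Suppose only that $\rho_\pm:[0,\infty)\to[0,1]$ are measurable and have left limits $\rho_\pm(t^-)$ at a given time $t>0$. Then Theorem \ref{thm:main} holds at that time, with $\bar\rho(r,t^-)$ in place of $\bar\rho(r,t)$.
\end{prop}

\begin{proof}
Equation \eqref{eq:closed} still holds almost everywhere, and Propositions \ref{prop:max} and \ref{prop:W} use no regularity of $\rho_\pm$. Let $F$ be the time-independent shifted product built from $\rho_\pm(t^-)$. For $0<\delta<t$ set
\[
 \omega=\max_{\sigma=\pm}\ \sup_{t-\delta\le s<t}|\rho_\sigma(s)-\rho_\sigma(t^-)|.
\]
Since $0\le F\le1$, Proposition \ref{prop:F} gives $|\cG_sF|\le\big(\frac n{2N}+\omega\big)b$ for $s\in[t-\delta,t)$. The function
\[
 c(s)=e^{-(s-t+\delta)N^\alpha/2}+2\omega+\frac nN
\]
satisfies $c'<0$, $\ 2c'+N^\alpha c\ge0$, $\ c/2\ge\frac n{2N}+\omega$ and $c(t-\delta)\ge1$. As in the proof of Theorem \ref{thm:rate}, we get $\cD(cW)\ge|\cD F|$, and Proposition \ref{prop:max} on $[t-\delta,t]$ yields $|m_t-F|\le2n\,c(t)$. Therefore
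\[
 \limsup_{N\to\infty}\ \max_{\eta_0}\ \max_{|A|\le n}\Big|m_t(A)-\prod_{x\in A}\bar\rho(x/N,t^-)\Big|\le4n\omega .
\]
Let $\delta\to0$, so that $\omega\to0$, and finish as in the proof of Theorem \ref{thm:main}.
\end{proof}

\end{document}
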